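\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{a4}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EG}{\underline{E}\Gamma}
\newcommand{\BG}{\underline{B}\Gamma}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The localised Baum--Connes map and the Novikov conjecture]{A short proof that the localised Baum--Connes conjecture implies the strong Novikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonini, Azzali and Skandalis proved that a discrete group $\Gamma$ satisfies the strong Novikov conjecture as soon as its Baum--Connes map localised at the unit element is injective. We give a short proof. One degenerate Kasparov cycle replaces Atiyah's $L^2$-index theorem, and passing to the orbit space of $\underline{E}\Gamma$ replaces the transfer built from a measure preserving action. The same cycle also shortens the computation of the source of the localised map with coefficients in any $\Gamma$-algebra.
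\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a countable discrete group $\G$, the Baum--Connes assembly map
$$
\mu:\Ktop_*(\G)\longrightarrow K_*(C^*_r\G)
$$
is defined on the equivariant $K$-homology of the classifying space for proper actions $\EG$ \cite{BCH}. Its applications to manifolds go through the canonical map $\sigma:E\G\to\EG$. The composite
$$
\tilde\mu=\mu\circ\sigma_*:K_*(B\G)\cong K_*^\G(E\G)\longrightarrow K_*(C^*_r\G)
$$
is the Mishchenko--Kasparov assembly map. Its rational injectivity, the strong Novikov conjecture, yields the homotopy invariance of higher signatures \cite{Kas}.

Antonini, Azzali and Skandalis attached to the group trace an idempotent $[\tau]$ in equivariant $KK$-theory with real coefficients \cite{AAS2}. In \cite{AAS3} they restricted the assembly map to the range of this idempotent, and proved the following about the resulting map $\mu_\tau$ \cite[Theorem 6.2]{AAS3}.

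\bigskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{Suppose that $\mu_\tau:\Ktop_{*,\R}(\G)_\tau\to K_{*,\R}(C^*_r\G)_\tau$ is injective. Then $\tilde\mu$ is rationally injective.}
\bigskip

Their proof has two parts. The first is that $[\tau]$ acts as the identity on free and proper spaces. This is a $K$-theoretic form of Atiyah's $L^2$-index theorem \cite{At2}, imported from \cite{AAS1} and \cite[Theorem 3.10]{AAS2}. The second is a left inverse of $\sigma_*$ with real coefficients. It comes from the dual trace of a probability measure preserving action on a compact space, constructed so that finite subgroups act freely.

Luo and Tian \cite{LT} recently proved that $\sigma_*$ is rationally injective, for any coefficient algebra, without using real coefficients. They use the equivariant Chern character of L\"uck and Oliver, transfers for finite subgroups and an induction over equivariant cells. Their theorem does not concern $[\tau]$, so it offers an alternative to the second part only.

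\medskip
Here we deduce Theorem \ref{thm:main} from two observations, with none of these tools.

\begin{itemize}
\item If a covering $Y\to Y/\G$ of a compact space is trivialised by $n$ open sets, a one-line formula makes the cycle representing $(1-[\tau])^n$ on $Y$ degenerate. Since $1-[\tau]$ is idempotent, it vanishes on $Y$ (Proposition \ref{prop:free}).
\item No left inverse of $\sigma_*$ has to be built. It is enough to map to the orbit space $\BG=\EG/\G$, which has the same rational homology as $B\G$.
\end{itemize}

The argument is carried by the commutative diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
K_*^\G(E\G)\ar[r]^-{\sigma_*}\ar[d]_{q}^{\cong} & \Ktop_*(\G)\ar[r]\ar[d]_{q} & \Ktop_{*,\R}(\G)\ar[d]_{q}\\
K_*(B\G)\ar[r]^-{\bar\sigma_*} & K_*(\BG)\ar[r] & K_{*,\R}(\BG)
}}
\end{equation}
of Section \ref{sec:orbit}. The upper composite lands in the range of $[\tau]$, and both lower arrows have torsion kernel. Besides the formal properties of $KK$-theory and the definitions entering the statement, we only use the ordinary Chern character and index pairing of a finite complex.

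\medskip
On the way to their theorem, the authors of \cite{AAS3} identify $\Ktop_{*,\R}(\G;A)_\tau$ with $K^\G_{*,\R}(E\G;A)$ for every $\G$-algebra $A$. Our proof does not need this result. As it has uses of its own (see \cite{GWY,WWZZ}), we prove it too, in Section \ref{sec:coeff}. The transfer used there is theirs. What changes is that Proposition \ref{prop:free} replaces the $L^2$-index theorem, and that the auxiliary space is just the space of total orders on $\G$.

\bigskip
\textbf{On the ingredients.} The formula in Proposition \ref{prop:free} adapts the classical proof that a virtual bundle of rank zero is nilpotent (see \cite{At1,Se}); our contribution is to combine it with the idempotence of $[\tau]$. A different non-analytic proof of Atiyah's theorem, through acyclic groups, is due to Chatterji and Mislin \cite{CM}. The facts in Section \ref{sec:orbit} are standard, and so is the rational injectivity of $\sigma_*$ that they imply (\emph{cf.}\ \cite[Section 7]{BCH}). The random order of Section \ref{sec:coeff} is also well known (see \cite{GW}).

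\bigskip
\textbf{Notation.} The group $\G$ is countable and discrete. A \emph{cocompact space} is a second countable, locally compact Hausdorff space with a proper action of $\G$ and compact quotient; equivariant maps between such spaces are automatically proper. The sign $\otimes$ denotes minimal tensor products and exterior Kasparov products, and $\otimes_D$ the Kasparov product over $D$. Degrees are taken modulo $2$.

\section{Real coefficients and the map $\mu_\tau$}\label{sec:def}

This section collects the definitions from \cite{AAS2,AAS3} that are needed to state the theorem.

\subsection{The idempotent $[\tau]$}
For $\G$-algebras $D$ and $A$, with $D$ separable, one sets
$$
KK^\G_\R(D,A)=\varinjlim_N KK^\G(D,A\otimes N).
$$
The limit is over $\mathrm{II}_1$-factors $N$ with separable predual and trivial action, and unital embeddings. Every element comes from some $N$, and is zero exactly when it becomes zero in a larger factor. The unital maps $\iota:\CC\to N$ give the change of coefficients $x\mapsto x_\R$.

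Kasparov products pass to the limit by way of the von Neumann tensor product of factors, and the exterior product remains commutative \cite[Theorem 2.14]{Kas}. Thus the ring $KK^\G_\R(\CC,\CC)$ acts naturally on all these groups, and
\begin{equation}\label{eq:module}
y\otimes\alpha=(1_D\otimes\alpha)\otimes_D y,\qquad y\in KK^\G_{*,\R}(D,A),\quad \alpha\in KK^\G_\R(\CC,\CC).
\end{equation}

Choose a $\mathrm{II}_1$-factor $N$ and a homomorphism $u:\G\to U(N)$ with $\tr(u_g)=0$ for $g\neq e$. Write $N_u$ for the right Hilbert $N$-module $N$, with the action $g\cdot\xi=u_g\xi$. The cycle $(N_u,0)$ defines $[\tau]\in KK^\G_\R(\CC,\CC)$, the class of the group trace, which is the same for all choices of $(N,u)$ \cite[Section 1]{AAS2}. Since $g\mapsto u_g\otimes u_g$ is another choice, $[\tau]^2=[\tau]$. The range of $[\tau]$ in a module is called its \emph{$\tau$-part} and is marked by a subscript $\tau$.

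\subsection{Classifying spaces}
Take $\G$-CW models of $E\G$ and $\EG$, and take $\sigma$ cellular. Then
$$
K^\G_*(E\G;A)=\varinjlim_{Y\subset E\G}KK_*^\G(C_0(Y),A),\qquad
\Ktop_*(\G;A)=\varinjlim_{Y\subset \EG}KK_*^\G(C_0(Y),A),
$$
where $Y$ runs over the cocompact subcomplexes. We omit $A$ when $A=\CC$. For a CW complex $W$, the group $K_*(W)$ is the limit of $KK_*(C(Z),\CC)$ over the finite subcomplexes $Z\subset W$. A subscript $\R$ means that $KK$ is replaced by $KK_\R$.

\subsection{The localised assembly map}
The assembly maps with coefficients in $A\otimes N$ give in the limit
$$
\mu_\R:\Ktop_{*,\R}(\G;A)\longrightarrow K_{*,\R}(A\rtimes_r\G).
$$
This map commutes with $[\tau]$, which acts on the target through descent. By definition, $\mu_\tau$ is its restriction to the $\tau$-parts. As assembly is natural in the coefficients,
\begin{equation}\label{eq:mu}
\mu_\R(z_\R)=\mu(z)_\R,\qquad z\in\Ktop_*(\G;A).
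\end{equation}

\begin{remark}
Injectivity and surjectivity pass to the limit over $N$, and $\mu_\tau$ is a direct summand of $\mu_\R$. So $\mu_\tau$ is injective (\emph{resp.}\ surjective) for $A$ whenever $\mu$ is so for all the algebras $A\otimes N$. This is the argument of \cite[Theorem 3.10]{AAS3}.
\end{remark}

\section{Action of $[\tau]$ on free and proper spaces}\label{sec:free}

We show that the idempotent $1-[\tau]$ is nilpotent on a free cocompact space.

\begin{prop}\label{prop:free}
Let $Y$ be a free cocompact space. Then $1_{C_0(Y)}\otimes(1-[\tau])=0$ in $KK^\G_\R(C_0(Y),C_0(Y))$. Consequently $[\tau]$ acts as the identity on $KK^\G_{*,\R}(C_0(Y),A)$ and on $K^\G_{*,\R}(E\G;A)$, for every $\G$-algebra $A$.
\end{prop}

\begin{proof}
The class $1-[\tau]$ is represented by the zero operator on $\mathcal E=N\oplus N_u$, where the first summand is even with trivial action and the second is odd. The operators
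$$
c(g)=\begin{pmatrix}0&u_g^*\\ u_g&0\end{pmatrix},\qquad g\in\G,
$$
are odd self-adjoint unitaries on $\mathcal E$, and the action of $\gamma\in\G$ conjugates $c(g)$ to $c(\gamma g)$.

Since $Y\to Y/\G$ is a principal $\G$-bundle over a compact space, $Y$ is covered by invariant open sets $U_1,\dots,U_n$ with continuous equivariant maps $g_i:U_i\to\G$. Choose invariant continuous functions $f_i:Y\to[0,1]$, supported in $U_i$, with $\sum f_i^2=1$. Let $c_i(g)$ denote $c(g)$ acting in the $i$-th factor of the graded exterior tensor power $\mathcal E^{\hat\otimes n}$, and put
$$
F(y)=\sum_{i=1}^n f_i(y)\,c_i\big(g_i(y)\big),\qquad y\in Y.
$$
The function $F$ is norm continuous and equivariant, with odd self-adjoint values. Odd operators in different factors anticommute, so $F(y)^2=\sum f_i(y)^2=1$. As $F$ also commutes with $C_0(Y)$, the pair
$$
\big(C_0(Y)\otimes\mathcal E^{\hat\otimes n},\,F\big)
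$$
is a degenerate cycle for $KK^\G(C_0(Y),C_0(Y)\otimes N^{\otimes n})$.

The module $\mathcal E^{\hat\otimes n}$ is free of finite rank over $N^{\otimes n}$, so $C_0(Y)$ acts in this cycle by compact operators. Hence $(sF)_{0\le s\le1}$ is an operator homotopy between it and the cycle with operator $0$. The latter represents $1_{C_0(Y)}\otimes(1-[\tau])^n$, which is therefore zero. Since $(1-[\tau])^n=1-[\tau]$, the first assertion is proved. The second follows from \eqref{eq:module}, and then by taking the limit over $Y\subset E\G$.
\end{proof}

\section{Comparison between $B\Gamma$ and the orbit space of $\underline{E}\Gamma$}\label{sec:orbit}

We now construct diagram \eqref{eq:diagram} and examine its lower row. The element $[\tau]$ plays no role here. Put $\BG=\EG/\G$, and let $\bar\sigma:B\G\to\BG$ be induced by $\sigma$.

\subsection{The vertical maps}
Let $Y$ be a cocompact space and $\chi$ a cut-off function, that is, $\chi\in C_c(Y)$, $\chi\ge0$ and $\sum_g g(\chi)^2=1$. Let $p_\chi=\sum_g\chi\,g(\chi)\,\delta_g\in C_0(Y)\rtimes\G$ be the projection that appears in the definition of the assembly map. Invariant functions on $Y$ are central multipliers of the crossed product, so we have a $*$-homomorphism
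$$
j_\chi:C(Y/\G)\longrightarrow C_0(Y)\rtimes\G,\qquad f\longmapsto fp_\chi .
$$
If $\G$ acts trivially on $B$, integrating covariant representations identifies $KK^\G_*(C_0(Y),B)$ with $KK_*(C_0(Y)\rtimes\G,B)$. We obtain
$$
q=j_\chi^*:KK_*^\G(C_0(Y),B)\longrightarrow KK_*(C(Y/\G),B).
$$
This map is natural in $B$. It does not depend on $\chi$, because the functions $\chi^2$ form a convex set. It is natural in $Y$, because equivariant maps pull cut-off functions back to cut-off functions. When $Y$ is free, $j_\chi$ is an isomorphism onto a full corner, implementing the usual Morita equivalence \cite{Gr}, and so $q$ is bijective.

Taking $B=\CC$ and $B=N$ and passing to the limits gives the commutative diagram \eqref{eq:diagram}, whose unlabelled arrows are changes of coefficients. Its left vertical arrow is the standard identification $K_*^\G(E\G)\cong K_*(B\G)$.

\subsection{The lower row}
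We use two classical facts on finite CW complexes $Z$ (see \cite{BD} and \cite[Chapter 7]{HR}):
\begin{enumerate}
\item[(a)] the Chern character is a natural isomorphism $K_i(Z)\otimes\Q\cong\bigoplus_k H_{i+2k}(Z;\Q)$;
\item[(b)] an element of $K_i(Z)$ whose index pairing with all of $K^i(Z)$ vanishes is torsion.
\end{enumerate}
By taking limits, (a) holds for all CW complexes.

\begin{lemma}\label{lem:row}
The maps $\bar\sigma_*:K_*(B\G)\to K_*(\BG)$ and $K_*(\BG)\to K_{*,\R}(\BG)$ have torsion kernels.
\end{lemma}

\begin{proof}
Both $E\G$ and $\EG$ are contractible with finite stabilisers. For a finite subgroup $H$, the module $\Q[\G/H]$ is a direct summand of $\Q\G$, by averaging over $H$. The rational cellular chain complexes of the two spaces are therefore projective resolutions of the trivial $\Q\G$-module $\Q$, and $\sigma$ induces a $\Q\G$-linear chain homotopy equivalence between them. Their coinvariants are the cellular chain complexes of $B\G$ and $\BG$. So $\bar\sigma$ is an isomorphism in rational homology, and (a) gives the first claim.

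An element of the second kernel is represented by some $z\in K_i(Z)$, with $Z\subset\BG$ finite, such that $\iota_*z=0$ in $KK_i(C(Z),N)$ for some factor $N$. For every $\xi\in K^i(Z)$ we get
$$
\langle\xi,z\rangle\,[1_N]=\xi\otimes_{C(Z)}\iota_*z=0\quad\text{in }K_0(N).
$$
Applying the trace gives $\langle\xi,z\rangle=0$, and $z$ is torsion by (b).
\end{proof}

\section{From $\mu_\tau$ to the strong Novikov conjecture}

\begin{theorem}\label{thm:main}
Suppose that $\mu_\tau:\Ktop_{*,\R}(\G)_\tau\to K_{*,\R}(C^*_r\G)_\tau$ is injective. Then $\tilde\mu:K_*^\G(E\G)\to K_*(C^*_r\G)$ is rationally injective.
\end{theorem}

\begin{proof}
Let $\tilde\mu(x)=0$. By Proposition \ref{prop:free}, the element $(\sigma_*x)_\R=\sigma_*(x_\R)$ lies in the $\tau$-part. By \eqref{eq:mu}, its image under $\mu_\tau$ is $\tilde\mu(x)_\R=0$. Hence $(\sigma_*x)_\R=0$. In diagram \eqref{eq:diagram}, the lower row therefore sends $q(x)$ to zero, so $q(x)$ is torsion by Lemma \ref{lem:row}. The left vertical arrow is bijective, so $x$ is torsion.
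\end{proof}

\section{The $\tau$-part with coefficients in a $\Gamma$-algebra}\label{sec:coeff}

This section is a complement. We recover \cite[Theorem 5.4]{AAS3} from Proposition \ref{prop:free}, by running the transfer argument of that paper on the space of total orders.

A cocompact space $Y$ has an equivariant map to $\EG$, unique up to equivariant homotopy, and such maps and homotopies take values in cocompact subcomplexes (see \cite[Section 2]{BHS}). So each $y\in KK^\G_{*,\R}(C_0(Y),A)$ defines a class $[Y,y]\in\Ktop_{*,\R}(\G;A)$, which is unchanged when $y$ is pushed forward to another cocompact space. The same holds for free cocompact spaces and $E\G$, by the classification of principal bundles. We write $[Y,y]_{\mathrm{fr}}\in K^\G_{*,\R}(E\G;A)$ in that case, so that $\sigma_*[Y,y]_{\mathrm{fr}}=[Y,y]$.

\begin{theorem}\label{thm:coeff}
For every $\G$-algebra $A$, the map $\sigma_*$ is an isomorphism of $K^\G_{*,\R}(E\G;A)$ onto $\Ktop_{*,\R}(\G;A)_\tau$.
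\end{theorem}

\begin{proof}
Let $X\subset\{0,1\}^{\G\times\G}$ be the compact metrisable space of total orders on the set $\G$, with the action by left translation. If $\gamma$ has finite order and preserves a total order, it fixes the least element of the finite set $\langle\gamma\rangle$, so $\gamma=e$. Hence $Y\times X$ is a free cocompact space for every cocompact space $Y$.

Ordering $\G$ by independent uniform labels in $[0,1]$ gives an invariant probability measure $m$ on $X$. Embed the von Neumann crossed product $L^\infty(X,m)\rtimes\G$ in a $\mathrm{II}_1$-factor $N$, preserving the trace (for instance by taking a free product with a $\mathrm{II}_1$-factor). Use its canonical unitaries $u_g$ to represent $[\tau]$. Left multiplication by $C(X)$ on $N_u$ then gives a class $t\in KK^\G_\R(C(X),\CC)$ whose restriction to the constants is $[\tau]$.

The map $y\mapsto y\otimes t$ is natural in $Y$, so it defines
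$$
T:\Ktop_{*,\R}(\G;A)\longrightarrow K^\G_{*,\R}(E\G;A),\qquad T[Y,y]=[Y\times X,\,y\otimes t]_{\mathrm{fr}}.
$$
The projection $Y\times X\to Y$ pushes $y\otimes t$ forward to $y\otimes[\tau]$. Applying this to arbitrary $Y$ and to free $Y$ shows that $\sigma_*T$ and $T\sigma_*$ are both multiplication by $[\tau]$. By Proposition \ref{prop:free}, $T\sigma_*$ is the identity. So $\sigma_*$ is injective and has the same range as $\sigma_*T$, namely the $\tau$-part.
\end{proof}

\begin{thebibliography}{WWZZ}

\bibitem[AAS1]{AAS1} P. Antonini, S. Azzali and G. Skandalis, \emph{Flat bundles, von Neumann algebras and $K$-theory with $\R/\Z$-coefficients}, J. K-Theory \textbf{13} (2014), 275--303.

\bibitem[AAS2]{AAS2} P. Antonini, S. Azzali and G. Skandalis, \emph{Bivariant $K$-theory with $\R/\Z$-coefficients and rho classes of unitary representations}, J. Funct. Anal. \textbf{270} (2016), 447--481.

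\bibitem[AAS3]{AAS3} P. Antonini, S. Azzali and G. Skandalis, \emph{The Baum--Connes conjecture localised at the unit element of a discrete group}, Compos. Math. \textbf{156} (2020), 2536--2559; arXiv:1807.05892.

\bibitem[At1]{At1} M. F. Atiyah, \emph{$K$-theory}, W. A. Benjamin, New York, 1967.

\bibitem[At2]{At2} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[BCH]{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.

\bibitem[BD]{BD} P. Baum and R. G. Douglas, \emph{$K$-homology and index theory}, Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982), 117--173.

\bibitem[BHS]{BHS} P. Baum, N. Higson and T. Schick, \emph{A geometric description of equivariant $K$-homology for proper actions}, in Quanta of Maths, Clay Math. Proc. \textbf{11} (2010), 1--22.

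\bibitem[CM]{CM} I. Chatterji and G. Mislin, \emph{Atiyah's $L^2$-index theorem}, Enseign. Math. (2) \textbf{49} (2003), 85--93.

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{Minimal actions of the group $\mathbb S(\Z)$ of permutations of the integers}, Geom. Funct. Anal. \textbf{12} (2002), 964--988.

\bibitem[GWY]{GWY} S. Gong, J. Wu and G. Yu, \emph{The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert--Hadamard spaces}, Geom. Funct. Anal. \textbf{31} (2021), 206--267.

\bibitem[Gr]{Gr} P. Green, \emph{$C^*$-algebras of transformation groups with smooth orbit space}, Pacific J. Math. \textbf{72} (1977), 71--97.

\bibitem[HR]{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem[Kas]{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[LT]{LT} D. Luo and G. Tian, \emph{An elementary proof of rational injectivity in equivariant $KK$-theory}, arXiv:2610.31174 (2026).

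\bibitem[Se]{Se} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES \textbf{34} (1968), 129--151.

\bibitem[WWZZ]{WWZZ} H. Wang, Y. Wang, J. Zhang and D. Zhou, \emph{The $\tau$-Baum--Connes conjecture for group extensions}, arXiv:2612.16846 (2026).

\end{thebibliography}

\end{document}
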